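# Subquadratic kernels and optimal compression for Betweenness above average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutin, Kim, Mnich and Yeo showed that deciding whether an ordering satisfies at least $m/3+k$ of $m$ betweenness constraints has a kernel with $O(k^2)$ constraints. We give a deterministic kernel with $O(k^{7/4+\varepsilon})$ constraints and a deterministic compression to $k^{3/2}\log^{O(1)}k$ bits. We also show that no compression to $O(k^{3/2-\varepsilon})$ bits exists unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. Both upper bounds hold for arbitrary ordering constraints of arity at most three.

## 1. Introduction

Write $B(u;v,w)$ both for the constraint "$u$ lies between $v$ and $w$" and for its 0/1 value under an ordering. In **BATLB** (Betweenness Above Tight Lower Bound) we are given a set of $m$ such constraints on variables $V$ and a parameter $k$. The question is whether some ordering of $V$ satisfies at least $m/3+k$ constraints.

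We also consider the more general problem **3-OCSP-AA**. Its input is a multiset of constraints, each listing the allowed relative orders of at most three variables. Let $\mathrm{val}(\pi)$ be the number of constraints satisfied by an ordering $\pi$, and let $\mathrm{avg}$ be its mean over all orderings. The question is whether $\mathrm{val}(\pi)\ge \mathrm{avg}+k$ for some $\pi$.

A *compression* maps an instance in polynomial time to an equivalent instance of some fixed language, of size bounded in terms of $k$. A *kernel* is a compression into the same problem.

### Previous results

- Gutin, Kim, Mnich and Yeo [1] gave a kernel for BATLB with $O(k^2)$ constraints.
- Gutin, van Iersel, Mnich and Yeo [2] gave kernels with $O(k^2)$ variables for all ternary ordering problems.
- Kim and Williams [3] reduced the number of *variables* to $O(k)$. This gives no subquadratic bound on the number of constraints or bits.
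- Makarychev, Makarychev and Zhou [4] obtained quadratic kernels for every fixed arity.

To my knowledge, no bound $O(k^{2-\delta})$ on the size of a kernel or compression for BATLB was known, and no superlinear lower bound either.

### New results

**Theorem 1 (kernel).** For every $\varepsilon>0$, a deterministic polynomial-time algorithm maps any instance of 3-OCSP-AA to an equivalent instance of BATLB with $O(k^{7/4+\varepsilon})$ constraints. In particular, BATLB has a kernel of size $O(k^{7/4+\varepsilon})$.

**Theorem 2 (compression).** 3-OCSP-AA, and hence BATLB, has a deterministic compression to $k^{3/2}\log^{O(1)}k$ bits.

**Theorem 3 (lower bound).** If BATLB has a compression to $O(k^{3/2-\varepsilon})$ bits for some $\varepsilon>0$, then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Thus the compression exponent of BATLB is exactly $3/2$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. For kernels, a gap between $3/2$ and $7/4$ remains. In Theorem 1, the new parameter and the number of variables are bounded only by the size of the kernel.

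The exponent $7/4$ uses a recent bound for rectangular matrix multiplication [5]. With Le Gall's 2012 bound [6] instead, the same proof gives $O(k^{1.861})$.

The reduction rule of [1], which deletes three constraints on the same three variables, cannot give these results. To see this, take a variable $z$ and two disjoint $n$-sets, with $3\mid n$. Add $B(z;u,v)$ for each pair $u,v$ in the same set, and add $B(u;v,z)$ and $B(v;u,z)$ for each pair in different sets. If $i$ elements of the first set and $j$ of the second precede $z$, then $\mathrm{val}=n^2-(i-j)^2$. Since $m=3n^2-n$, this is an irreducible no-instance for $k=n/3+1$, and it has $\Theta(k^2)$ constraints.

We show instead that the objective function of a no-instance is given by an integer tensor whose flattenings have small trace norm. Such a tensor has a short description, which gives Theorem 2. With a further sparsity property, the objective can be evaluated by a small Boolean circuit, which gives Theorem 1.

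## 2. Notation and tools

Logarithms have base 2, and $[E]$ is the indicator of $E$. We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_*$ for the trace norm, the sum of the singular values. We have $\|M\|_F\le\|M\|_*$, and passing to a submatrix does not increase $\|M\|_*$.

The *flattening* $T_{(i)}$ of a 3-tensor $T$ is the matrix whose rows are indexed by the $i$-th index of $T$ and whose columns are indexed by the other two. For a symmetric tensor, the rows of $T_{(1)}$ are its *slices*.

We use the following known results.

**(T1) Kim–Williams [3].** Let $P$ be a multilinear polynomial of degree at most 3 with integer coefficients and no constant term, in which $N$ variables occur. Then $\max_{x\in\{\pm1\}^N}P(x)\ge\lfloor N/6\rfloor$. This is their theorem on Max-3-Lin-2, written in terms of polynomials.

**(T2) Hypercontractivity [7, Chapter 9].** If $F$ is a polynomial of degree at most 2 in independent uniform signs and $q\ge2$, then $\|F\|_{L^q}\le(q-1)\|F\|_{L^2}$.

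**(T3) Singular value decomposition (SVD) [8].** Given an integer matrix $M$, one can compute in deterministic polynomial time, to any inverse-polynomial accuracy, the SVD $U\Sigma V^\top$ of a matrix inverse-polynomially close to $M$. In particular, if $\|M\|_*\le K$, the rows of $U\Sigma^{1/2}$ and $V\Sigma^{1/2}$ yield rational vectors $p_i,q_j$ with
$$|M_{ij}-\langle p_i,q_j\rangle|\le K^{-2},\qquad \sum_i|p_i|^2\le2K,\qquad\sum_j|q_j|^2\le 2K. \tag{1}$$

**(T4) Deterministic Johnson–Lindenstrauss lemma [9].** Given $N$ vectors and $0<\delta<1$, one can compute a linear map into dimension $O(\delta^{-2}\log N)$ that preserves their squared norms up to factors $1\pm\delta$. The time is polynomial in the input size and $1/\delta$.

**(T5) Rectangular matrix multiplication.** Let $\omega(1,\mu,1)$ be the exponent of multiplying an $n\times n^\mu$ matrix by an $n^\mu\times n$ matrix over $\mathbb Q$. It is the same for all fields of characteristic zero. Le Gall [6] proved $\omega(1,0.3,1)=2$. Uznański [5] proved $\omega(1,\mu,1)\le1+\mu+\frac1{4\mu}$ for $\mu\ge\frac12$. In particular, $\omega(1,\frac23,1)\le\frac{49}{24}$.

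We also need a form of the standard NP-hardness reduction, which goes back to Opatrný [10].

**Lemma 4.** Let $o\neq e$ be variables, and call a variable $v\ne o$ *true* in an ordering if it lies on the same side of $o$ as $e$. Let a Boolean circuit of size $z$ have inputs $v_1,\dots,v_n\ne o$. One can construct in polynomial time a set of $O(z+n)$ betweenness constraints, using fresh auxiliary variables, with the following property. An ordering of $\{o,e,v_1,\dots,v_n\}$ extends to one satisfying all the constraints if and only if the circuit accepts its truth values.

*Proof.* Convert the circuit to a 3-CNF formula with a variable for each gate. Replace each clause $a\vee b\vee c$ by the not-all-equal conditions $\mathrm{NAE}(a,b,t)$ and $\mathrm{NAE}(\neg t,c,\neg e)$, with $t$ fresh.

The constraint $B(o;v,v')$ says $v'=\neg v$. Using it once or twice, represent every occurrence of a literal by its own fresh variable.

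Finally, replace $\mathrm{NAE}(a,b,c)$ by $B(y;a,b)$ and $B(o;y,c)$, with $y$ fresh. A position for $y$ satisfying both exists exactly when $a,b,c$ are not all on one side of $o$. ∎

## 3. Cubic polynomials bounded from above

Write a multilinear polynomial of degree at most 3 with $P(0)=0$ as
$$P(x)=\langle l,x\rangle+x^\top Ax+C(x,x,x).$$
Here the matrix $A$ and the tensor $C$ are symmetric, and their entries vanish whenever two indices coincide.

**Lemma 5.** Suppose $P\le k$ on $[-1,1]^N$, and put $L=\log(2N)$. Then:

1. $\|A\|_*=O(kL^2)$.
2. $\|C_{(1)}\|_*=O(kL^3)$.
3. $|\langle C,S\rangle|=O(kL^4)$ for every symmetric tensor $S$ whose slices have Euclidean norm at most 1.

Part 1 is essentially the relation between Max-Cut surplus and graph energy due to Räty and Tomon [11]. Note that the hypothesis bounds only $P$, not $|P|$.

*Proof.* For $s\ge1$, call a random vector $X\in\mathbb R^N$ *$s$-admissible* if

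- its coordinates are polynomials of degree at most 2 in independent uniform signs,
- $\mathbb EX_i^2\le1$ for all $i$, and
- $\mathbb E XX^\top\preceq sI$.

For admissible $X,Y,Z$, possibly dependent, put $R=\max(1,|X|_\infty,|Y|_\infty,|Z|_\infty)$. Applying (T2) with $q=L+3$ gives
$$\|R\|_{L^3}\le\|R\|_{L^q}\le(3N+1)^{1/q}(q-1)=O(L). \tag{2}$$
Below, $g$ and $g'$ are independent uniform vectors in $\{\pm1\}^N$.

**Part 1.** On the cube, $x^\top Ax=(P(x)+P(-x))/2\le k$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $A$ with positive eigenvalue. Then $X=\Pi g$ is 1-admissible. Since $\operatorname{tr}A=0$,
$$\tfrac12\|A\|_*=\mathbb E\,X^\top AX\le k\,\mathbb E|X|_\infty^2=O(kL^2).$$

**An inequality for $C$.** Put $G=(A^2)^{1/2}$, so that $\operatorname{tr}G=\|A\|_*$. Let $h(x)=\langle l,x\rangle+C(x,x,x)$. From $P(\pm x)\le k$ we get, on the cube,
$$|h(x)|\le k-x^\top Ax\le k+x^\top Gx.$$
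Since $C(x,x,x)=\frac43\big(h(x)-2h(x/2)\big)$, it follows that
$$|C(x,x,x)|\le4k+2x^\top Gx.$$

Let $x,y,z$ lie in the cube, and put $w=\epsilon_1x+\epsilon_2y+\epsilon_3z$ with independent uniform signs $\epsilon_i$. Then $6C(x,y,z)=\mathbb E[\epsilon_1\epsilon_2\epsilon_3C(w,w,w)]$. Applying the last bound to $w/3$ gives
$$|C(x,y,z)|\le18k+x^\top Gx+y^\top Gy+z^\top Gz.$$
For $s$-admissible $X,Y,Z$, rescaling by $R$ therefore gives
$$|C(X,Y,Z)|\le18kR^3+R\,(X^\top GX+Y^\top GY+Z^\top GZ).$$

Let $G=\sum_i\lambda_ie_ie_i^\top$ be a spectral decomposition. By (T2),
$$\|X^\top GX\|_{L^2}\le\sum_i\lambda_i\|\langle e_i,X\rangle\|_{L^4}^2\le9s\operatorname{tr}G,$$
and likewise for $Y$ and $Z$. By Cauchy–Schwarz, (2) and Part 1,
$$|\mathbb E\,C(X,Y,Z)|=O(skL^3)\quad\text{for all $s$-admissible }X,Y,Z. \tag{3}$$

**Part 2.** Take a thin SVD $C_{(1)}=U\Lambda V^\top$ and set $X=UV^\top(g\otimes g')$. The vector $g\otimes g'$ has identity second-moment matrix, so $X,g,g'$ are 1-admissible. Moreover,
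$$\mathbb E\,C(X,g,g')=\langle UV^\top,C_{(1)}\rangle=\|C_{(1)}\|_*.$$
Now apply (3).

**Part 3.** The matrix $\Sigma=S_{(1)}S_{(1)}^\top$ has diagonal entries at most 1. Let $Q_0=I$. For $j\ge1$, let $Q_j$ be the spectral projection of $\Sigma$ for eigenvalues at least $2^j$. Put $\Pi_j=Q_j-Q_{j+1}$.

For $j\ge1$ we have $2^jQ_j\preceq\Sigma$. Hence, for all $j\ge0$, the diagonal entries of $Q_j$ are at most $2^{-j}$. Also $Q_j=0$ when $2^j>N$. Telescoping $Q_j^{\otimes3}$ gives
$$I^{\otimes3}=\sum_{j\ge0}\big(\Pi_j\otimes Q_j\otimes Q_j+Q_{j+1}\otimes\Pi_j\otimes Q_j+Q_{j+1}\otimes Q_{j+1}\otimes\Pi_j\big).$$
By the symmetry of $C$ and $S$, the number $\langle C,S\rangle$ is thus a sum of $O(L)$ terms of the form $\langle C,(\Pi_j\otimes Q\otimes Q')S\rangle$, with $Q,Q'\in\{Q_j,Q_{j+1}\}$.

Fix such a term and set
$$s=2^j,\qquad X=\Pi_jS_{(1)}(Qg\otimes Q'g'),\qquad Y=\sqrt s\,Qg,\qquad Z=\sqrt s\,Q'g'.$$
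The vectors $Y$ and $Z$ are $s$-admissible. We have $\mathbb EXX^\top\preceq\Pi_j\Sigma\Pi_j$, and the last matrix is at most $\Sigma$ and at most $2sI$. So $X$ is $2s$-admissible. Finally,
$$\mathbb E\,C(X,Y,Z)=s\,\langle C,(\Pi_j\otimes Q\otimes Q')S\rangle .$$
By (3), the term is $O(kL^3)$. ∎

Part 3 implies that $C$ becomes sparse after a few indices are deleted.

**Lemma 6.** In Lemma 5, suppose also that $C$ has integer entries, $k\ge1$ and $N=O(k)$. One can order the indices in polynomial time so that the following holds for every integer $H\ge1$. Only $O(k^2\log^9(2k)/H)$ nonzero entries of $C$ avoid the first $H$ indices.

*Proof.* Repeatedly remove an index whose slice in the remaining tensor has the largest norm. Number the indices in order of removal. For $v\ge i$ put
$$e_i(v)=\sum_{a,b\ge i}C_{vab}^2,\qquad d_i^2=e_i(i)=\max_{v\ge i}e_i(v).$$
Then $d_1\ge d_2\ge\cdots\ge 0$.

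Define the symmetric tensor $S_{abc}=C_{abc}/d_{\min(a,b,c)}$, reading $0/0$ as $0$. The squared norm of its $v$-th slice is at most
$$1+\sum_{i<v}\frac{e_i(v)-e_{i+1}(v)}{d_i^2}\le1+\sum_{i<v}\frac{e_i(v)-e_{i+1}(v)}{e_i(v)}\le1+\sum_{t=1}^{e_1(v)}\frac1t=O(\log 2k).$$
Here we used that the $e_i(v)$ are non-increasing integers and that $e_1(v)\le\|C_{(1)}\|_*^2\le(2k)^{O(1)}$.

Since $\langle C,S\rangle=3\sum_id_i$, Part 3 of Lemma 5 gives $\Delta:=\sum_id_i=O(k\log^{9/2}(2k))$. Monotonicity gives $d_i\le\Delta/i$. The number of nonzero entries avoiding $1,\dots,H$ is therefore at most $3\sum_{i>H}d_i^2\le3\Delta^2/H$. ∎

## 4. The structure of no-instances

We may assume $1\le k\le m$, since otherwise the answer is immediate. Put
$$K=\lceil c\,k\log^5(2k)\rceil,$$
where $c$ is a sufficiently large absolute constant.

**Proposition 7.** Given an instance of 3-OCSP-AA, one can in polynomial time either correctly answer "yes", or find a set $V'\subseteq V$ of at most $K$ variables, an integer tensor $T$ and an integer matrix $D$, both indexed by $V'$, with the following properties.

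**(a)** For every ordering $\pi$, the number $12(\mathrm{val}(\pi)-\mathrm{avg})$ equals
$$f(\pi):=\sum_{u,v,w}T_{uvw}[\pi(v)<\pi(u)<\pi(w)]+\sum_{u,v}D_{uv}[\pi(u)<\pi(v)]. \tag{4}$$

**(b)** The matrix $D$ and the three flattenings of $T$ have trace norm at most $K$.

**(c)** For each integer $H\ge1$, one can find in polynomial time a set $U$ of at most $H$ variables such that at most $K^2/H$ nonzero entries of $T$ have no index in $U$.

*Proof.* **Normal form.** Write $s_{ab}=\operatorname{sgn}(\pi(b)-\pi(a))$. Checking the possible orders gives
$$12[\pi(a)<\pi(b)]-6=6s_{ab},$$
$$12[\pi(a)<\pi(b)<\pi(c)]-2=4B(b;a,c)-2B(a;b,c)-2B(c;a,b)+3s_{ab}+3s_{bc}.$$
Summing over the allowed orders of all constraints gives (a), with
$$T_{uvw}=T_{uwv},\qquad T_{uvw}+T_{vuw}+T_{wuv}=0,\qquad D_{uv}=-D_{vu}. \tag{5}$$
Entries with a repeated index are zero. Let $V'$ consist of the variables that occur in a nonzero entry.

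**A cubic polynomial.** We use a variant of the four-bucket orderings of [1]. Let $\varphi$ and $\psi$ be the step functions with values $(1,1,-1,-1)$ and $(1,-1,-1,1)$ on the four quarters of $[0,1]$. Given $x,y\in[-1,1]^{V'}$, place each $v\in V'$ independently in $[0,1]$ with density
$$1+\tfrac12(x_v\varphi+y_v\psi).$$
Let $p(x,y)$ be the expected value of $f$ on the resulting ordering. Then $p$ has degree at most 3 and is affine in each pair $(x_v,y_v)$. Also $p(0)=0$, and $p\le\max f$ on the cube.

Each order simplex in $[0,1]^3$ meets each cell of the $4\times4\times4$ grid in a volume that is a multiple of $1/384$. So $3072\,p$ has integer coefficients. Consequently, for $P=6\cdot3072\,p$, the arrays $A$ and $C$ of Section 3 have integer entries.

We compute two coefficients of $p$. Put $\Phi(t)=\int_0^t\varphi=\min(t,1-t)$ and $\Psi(t)=\int_0^t\psi$. Then
$$J:=\int_0^1\psi\Phi^2=-\tfrac1{16},\qquad\int_0^1\psi\Phi=-\tfrac18.$$

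- The integral of $\psi(t_u)\varphi(t_v)\varphi(t_w)$ over the region where $u$ is in the middle is $-2J$. Over each of the two other regions it is $-2\int\varphi\Phi\Psi=J$, by integration by parts. By (5), the coefficient of $y_ux_vx_w$ is $-\frac38JT_{uvw}=\frac3{128}T_{uvw}$.
- The reflection $t\mapsto1-t$ preserves betweenness, negates $\varphi$ and fixes $\psi$. So $T$ contributes nothing to the coefficient of $x_uy_v$. That coefficient is $\frac14D_{uv}\cdot2\int\psi\Phi=-\frac1{16}D_{uv}$.

Thus, up to fixed nonzero factors, $T$ is a subtensor of $C$ and $D$ is a submatrix of $A$.

**Conclusion.** In a no-instance, $P\le O(k)$ on the cube. For every $v\in V'$, at least one of $x_v,y_v$ occurs in $P$, so (T1) gives $|V'|=O(k)$. Lemma 5 now gives (b), even with $K-2$ in place of $K$. Lemma 6 gives (c): let $U$ contain those $v$ for which $x_v$ or $y_v$ is among the first $H$ indices.

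The algorithm tests these conclusions. It checks the size of $V'$, approximates the trace norms to within 1, and checks (c) along the greedy order for each $H\le2|V'|$. If a test fails, the instance is a yes-instance. ∎

Whenever the algorithm answers "yes", we output a fixed yes-instance. Otherwise it remains to decide whether $\max f\ge12k$.

## 5. Proof of Theorem 2

**Lemma 8.** Let $T$ be an integer 3-tensor whose dimensions are at most $K$ and whose flattenings have trace norm at most $K$. Then $T$ can be encoded exactly in $O(K^{3/2}\log K)$ bits. Encoding and decoding take polynomial time.

*Proof.* We use the truncated higher-order SVD [12]. Put $\rho=\lceil\sqrt K\rceil$. Let $\Pi_i$ project onto the top $\rho$ left singular vectors of $T_{(i)}$, or onto all of them if there are fewer. The singular values of $T_{(i)}$ satisfy $\sigma_j\le K/j$, so
$$\|(I-\Pi_i)T_{(i)}\|_F^2=\sum_{j>\rho}\sigma_j^2\le K^2/\rho.$$
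Let $T'=(\Pi_1\otimes\Pi_2\otimes\Pi_3)T$. Applying the projections one at a time gives $\|T-T'\|_F\le3K/\sqrt\rho$.

The tensor $T'$ is specified by the three orthonormal bases and its at most $\rho^3$ coordinates in the product basis. These are at most $3K\rho+\rho^3=O(K^{3/2})$ numbers, each of absolute value at most $K$. Compute them by (T3) and store each with $O(\log K)$ bits. The stored numbers define a rational tensor $T''$ with
$$\|T-T''\|_F\le3K/\sqrt\rho+1.$$

Rounding $T''$ to the nearest integers recovers $T$, except possibly at entries with error at least $1/2$. There are at most $4\|T-T''\|_F^2=O(K^{3/2})$ such entries. Store their positions and true values as well. ∎

Apply Lemma 8 to $T$, and to $D$ viewed as a $|V'|\times|V'|\times1$ tensor. The third flattening of the latter has trace norm $\|D\|_F\le K$. The two encodings and $k$ determine the answer by (4). This proves Theorem 2. ∎

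## 6. Proof of Theorem 1

Fix $0<\mu\le\frac23$ and $\tau\ge2$ with $\omega(1,\mu,1)\le\tau$. Put
$$\theta=\frac{4\tau}{4+\mu},\qquad g_0=K^{4/(4+\mu)},$$
and assume $\theta<2$. Then
$$g_0^{2+\mu/2}=K^2,\qquad g_0^\tau=K^\theta,\qquad g_0\le K^{\theta/2}. \tag{6}$$
We construct a kernel of size $O(K^{\theta+\varepsilon})$ for every $\varepsilon>0$. By (T5), we may take $(\mu,\tau)=(\frac23,\frac{49}{24})$, which gives $\theta=\frac74$. The choice $(0.3,2)$ gives $\theta=\frac{80}{43}<1.861$.

All circuits below are Boolean and are constructed in polynomial time. Numbers have $O(\log K)$ bits, so an arithmetic operation or comparison costs $\log^{O(1)}K$ gates. The notation $\tilde O$ hides such factors.

For a fixed integer matrix $M$, its *dominance sum* is the function
$$(r,c)\mapsto\sum_{i,j}M_{ij}[r_i<c_j]$$
of integer *keys* $r_i$ and $c_j$ attached to its rows and columns.

We compute this sum in blocks small enough that rounding removes the error of a low-dimensional approximation. Summing vectors in groups before a fast matrix product is an idea also used by Valiant [13].

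**Lemma 9.** Let $g\le K$ and $b_1,b_2$ be positive integers, and let $\gamma\ge1$ satisfy $b_1b_2\gamma\le g^{\mu/2}$. Let $M$ be a $gb_1\times gb_2$ integer matrix, given with vectors $p_i,q_j$ such that
$$|M_{ij}-\langle p_i,q_j\rangle|\le K^{-2},\qquad\max_i|p_i|\cdot\max_j|q_j|\le\gamma.$$
Then the dominance sum of $M$ has a circuit of size $\tilde O(g^{\tau+\varepsilon})$.

*Proof.* We may assume $M\neq0$. Rescale so that all the vectors have norm at most $\sqrt\gamma$. Apply (T4), with $\delta=g^{-\mu/2}/12$, to the vectors $p_i$, $q_j$ and $p_i\pm q_j$. By polarization, each inner product changes by at most $\delta\gamma\le1/(12b_1b_2)$.

Round the coordinates to $O(\log K)$ bits. We obtain vectors $p_i',q_j'$ of dimension $O(g^\mu\log K)$ with
$$|M_{ij}-\langle p_i',q_j'\rangle|\le\frac1{4b_1b_2}. \tag{7}$$
Hence any sum of at most $b_1b_2$ entries of $M$ is the nearest integer to the corresponding sum of inner products.

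The vectors $p_i',q_j'$ are built into the circuit, which works as follows.

1. Sort the rows and columns together by key, with columns first in ties. Each item carries its vector. We now need the sum of $M_{ij}$ over the pairs in which row $i$ precedes column $j$.

2. Cut the sorted list after every $b_1$-th row and after every $b_2$-th column. This gives $2g$ consecutive groups, each with at most $b_1$ rows and $b_2$ columns.

3. Scan the list, maintaining the sum of the row vectors and the sum of the column vectors seen in the current group. At a column $j$, add the inner product of $q'_j$ with the current row sum to an accumulator.

4. At the end of group $t$, round the accumulator. By (7), this is the exact contribution of the pairs inside the group. Record $t$ and the two vector sums $\bar p_t,\bar q_t$, and reset the sums and the accumulator. All other positions of the scan produce dummy records.

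5. Sort again to move the $2g$ records, in order, to fixed positions.

6. Compute all $\langle\bar p_t,\bar q_{t'}\rangle$ by matrix multiplication. For $t<t'$, rounding gives the exact contribution of the rows of group $t$ and the columns of group $t'$, again by (7). Add these contributions to those from Step 4.

With Batcher's sorting networks [14], Steps 1–5 use
$$\tilde O\big(g(b_1+b_2)g^\mu\big)=\tilde O(g^{1+3\mu/2})\le\tilde O(g^2)$$
gates.

Step 6 uses $\tilde O(g^{\tau+\varepsilon})$ gates. To see this, apply recursively a fixed rational bilinear algorithm with exponent less than $\tau+\varepsilon$. Clear its denominators and divide once at the end. The recursion has depth $O(\log g)$, so all intermediate integers have $O(\log K)$ bits. ∎

**Lemma 10.** Let $M$ be an integer matrix with $O(K^2/g_0)$ rows and columns and $\|M\|_*\le K$. Its dominance sum has a circuit of size $\tilde O(K^{\theta+\varepsilon})$.

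*Proof.* Delete zero rows and columns, and take vectors as in (1). A nonzero entry forces $|p_i||q_j|\ge\frac12$. So all the norms lie between $1/(2\sqrt{2K})$ and $\sqrt{2K}$. Split the rows and the columns into $O(\log K)$ dyadic classes by norm.

It suffices to treat one nonzero submatrix, say with $|p_i|\in(\alpha_1/2,\alpha_1]$ and $|q_j|\in(\alpha_2/2,\alpha_2]$. Then $\alpha_1\alpha_2\ge\frac12$. Put $\gamma=\max(1,\alpha_1\alpha_2)$. By (1), the dimensions of the submatrix satisfy $n_t\le8K/\alpha_t^2$ for $t=1,2$. Hence
$$n_1n_2=O(K^2/\gamma^2).$$
Transposing and negating the keys if necessary, assume $n_1\le n_2$.

If $\gamma>K^{1-\theta/2}$, sum the $O(K^\theta)$ terms directly.

Otherwise, (6) gives $\gamma\le K/g_0=g_0^{\mu/4}$. Define
$$g=\lceil g_0/\gamma^2\rceil,\qquad b=\lfloor g^{\mu/2}/\gamma\rfloor,\qquad b_2=\min(b,\lceil n_2/g\rceil),\qquad b_1=\lfloor b/b_2\rfloor.$$
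We have $g=\Theta(g_0/\gamma^2)$. Also $b\ge1$, because $\gamma^{1+\mu}\le\gamma^2\le g_0^{\mu/2}$. Finally, $b/2\le b_1b_2\le b$.

Partition the submatrix into tiles of format $gb_1\times gb_2$, padding with zeros. Lemma 9 applies to every tile. The number of tiles is at most
$$\frac{n_1n_2}{g^2b_1b_2}+\frac{n_1}{gb_1}+\frac{n_2}{gb_2}+1 .$$
By (6),
$$g^2b=\Theta\big(K^2/\gamma^{5+\mu}\big),\qquad gb=\Theta\big(K^2/(g_0\gamma^{3+\mu})\big).$$
We bound the first three terms in turn.

- The first term is $O(\gamma^{3+\mu})$.
- If $n_2<g$, the second term is at most 1. Otherwise $gb_2\le2n_2$, so it is at most twice the first.
- The third term is at most $\max(1,n_2/(gb))=O(\gamma^{3+\mu})$.

Since $3+\mu\le2\tau$, the total size is
$$\tilde O\big(\gamma^{3+\mu}(g_0/\gamma^2)^{\tau+\varepsilon}\big)\le\tilde O(g_0^{\tau+\varepsilon})\le\tilde O(K^{\theta+\varepsilon}).\qquad∎$$

**Lemma 11.** The function $f$ of (4), with $\pi$ given by distinct integer keys, has a circuit of size $\tilde O(K^{\theta+\varepsilon})$.

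*Proof.* The $D$-term is a dominance sum, so Lemma 10 applies to it.

For the $T$-term, put $H=\lceil K^{2-\theta}\rceil$ and take $U$ from Proposition 7(c). Sum directly the at most $K^\theta$ nonzero terms with no index in $U$. With $\bar U=V'\setminus U$, the remaining index triples form the three boxes
$$U\times V'\times V',\qquad\bar U\times U\times V',\qquad\bar U\times\bar U\times U.$$

Fix one box. One coordinate ranges over $U$; call the other two coordinates $i$ and $j$. Flatten the box with rows indexed by $i$, and take vectors as in (1). Let $I=\{i:|p_i|^2>\sqrt H\}$, so that $|I|\le2K/\sqrt H$. Split the box in two.

- For $i\notin I$, keep this flattening. The vector $q$ of a nonzero column has $|q|^2\ge1/(4\sqrt H)$. So there are at most $8K\sqrt H$ nonzero columns.
- For $i\in I$, flatten with rows indexed by $j$ instead. There are at most $|U||I|\le2K\sqrt H$ columns.

After deleting zero columns, we have six submatrices of flattenings of $T$. Each has trace norm at most $K$ and at most $K$ rows. By (6), each has $O(K\sqrt H)=O(K^2/g_0)$ columns. So Lemma 10 applies to all six.

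In each matrix, a column specifies two of $u,v,w$, and a row specifies the third. The condition $\pi(v)<\pi(u)<\pi(w)$ says that the row's key lies in an integer interval, possibly empty, determined by the column's two keys. The contribution of the matrix is therefore a difference of two dominance sums. ∎

To prove Theorem 1, give each variable of $V'$ a key consisting of $\lceil\log K\rceil$ input bits followed by its fixed index. The keys are distinct, and every ordering arises. By Lemma 11, a circuit of size $\tilde O(K^{\theta+\varepsilon})$ tests whether $f\ge12k$.

Lemma 4 converts this circuit into a set of $m'=\tilde O(K^{\theta+\varepsilon})$ betweenness constraints. They can all be satisfied if and only if the input is a yes-instance. Add at most two constraints on fresh variables to make $m'$ divisible by 3, and set $k'=2m'/3$. The result is an equivalent instance of BATLB. Since $K=k\log^{O(1)}k$ and $\varepsilon$ is arbitrary, Theorem 1 follows. ∎

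## 7. Proof of Theorem 3

We combine $N^3$ instances of Max Cut into one instance of BATLB with parameter about $N^2$. Indexing instances by triples of blocks follows the style of Dell and Marx [15]. To keep the parameter small, we give the instances random signs, so that their contributions largely cancel.

The signs are chosen co-nondeterministically. This is allowed by the following special case of the complementary witness lemma of Dell and van Melkebeek [16], which builds on Fortnow and Santhanam [17]. Kratsch [18] first used co-nondeterminism in compositions.

**Lemma 12.** Let $\mathcal L,\mathcal L'$ be languages and let $t=t(s)$ be a polynomial. Suppose that, for large $s$, a polynomial-time map sends $x_1,\dots,x_t\in\{0,1\}^s$ and $\eta\in\{\pm1\}^t$ to a string of length less than $t$, such that:

- if some $x_i\in\mathcal L$, the output is in $\mathcal L'$ for every $\eta$;
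- if no $x_i\in\mathcal L$, the output is outside $\mathcal L'$ for some $\eta$.

Then $\mathcal L\in\mathsf{coNP/poly}$.

*Proof.* Let $Y$ be any nonempty set of no-instances of length $s$. Some output outside $\mathcal L'$ arises from at least $|Y|^t/2^t$ tuples in $Y^t$. These tuples contain at least half of the elements of $Y$.

Start with all no-instances and repeat this step on those not yet covered. We obtain at most $s+1$ outputs, which we use as advice. A string is a no-instance if and only if it belongs to a tuple that maps to an advice string for some $\eta$. This can be verified nondeterministically. ∎

### The source instances

A Max Cut instance of length $s$ has at most $s$ vertices and $s$ edges, and we may assume its target $c$ lies between $0$ and $s$. Add $s-c$ disjoint edges. Let $F$ be the signed vertex–edge incidence matrix of the resulting graph, padded with zeros to format $\ell\times\ell$, where $\ell=3s$. For malformed inputs take $F=0$.

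The maximum of $x^\top Fy$ over $x,y\in\{-1,0,1\}^\ell$ is attained at sign vectors and equals twice the maximum cut. So the instance is a yes-instance exactly when this maximum is at least $2s$.

Let $F^{abc}$, for $a,b,c\in\{1,\dots,N\}$, be $N^3$ such matrices, and let $\eta_{abc}$ be signs.

### Variables

There are seven *anchors* $z_0,\dots,z_6$. Put $o=z_3$. When the anchors appear in monotone order, *gap $i$* is the space between $z_{i-1}$ and $z_i$.

There are $N$ *blocks* of each of three types:

- block $a$ of type 1 consists of the pairs $(u^0_{ai},u^1_{ai})$ for $1\le i\le\ell$;
- block $b$ of type 2 consists of the pairs $(v^0_{bj},v^1_{bj})$ for $1\le j\le\ell$;
- block $c$ of type 3 consists of one pair $(w^0_c,w^1_c)$.

The *allowed gaps* for type $r$ are $r$ and $r+3$.

For each type $r$ there are also *selectors* $\sigma_{r,1},\dots,\sigma_{r,N-1}$. We put $\sigma_{r,0}=z_0$ and $\sigma_{r,N}=z_6$.

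### Main constraints

Define
$$Z_{abc}(\pi)=\sum_{i,j}F^{abc}_{ij}\sum_{\alpha,\beta,\gamma\in\{0,1\}}(-1)^{\alpha+\beta+\gamma+1}B(w_c^\gamma;u_{ai}^\alpha,v_{bj}^\beta),\qquad Z=\sum_{a,b,c}\eta_{abc}Z_{abc}.$$
The terms of $Z$ involve distinct triples of variables and have coefficients in $\{0,\pm1\}$.

For coefficient $+1$, include the constraint $B(w;u,v)$. For coefficient $-1$, include $B(u;v,w)$ and $B(v;u,w)$, whose values sum to $1-B(w;u,v)$. Call the resulting set $\mathcal M$. The coefficients sum to zero, so $\pi$ satisfies exactly $|\mathcal M|/3+Z(\pi)$ constraints of $\mathcal M$.

Suppose the anchors are increasing and all block variables lie in allowed gaps. Write $\xi_v=[\pi(v)>\pi(o)]$. For $u,v,w$ of types $1,2,3$ respectively,
$$B(w;u,v)=(1-\xi_w)(\xi_u+\xi_v-2\xi_u\xi_v).$$
Only the cubic term survives the alternating sum. Hence
$$Z_{abc}=2\,t_c\,x_a^\top F^{abc}y_b, \tag{8}$$
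where $x_{a,i}=\xi_{u^1_{ai}}-\xi_{u^0_{ai}}$, $y_{b,j}=\xi_{v^1_{bj}}-\xi_{v^0_{bj}}$ and $t_c=\xi_{w_c^1}-\xi_{w_c^0}$.

For an arbitrary ordering, call a block *quiet* if the anchors are monotone and each pair of the block lies within a single allowed gap. Let $\nu(\pi)\le3N$ be the number of blocks that are not quiet.

**Lemma 13.** There is a multiple $W$ of 3, computable from $N$ and $\ell$ and of size $O\big(N\ell^{5/2}\sqrt{\log(N\ell)}\big)$, with the following property. For any matrices $F^{abc}$, some choice of signs satisfies $Z(\pi)\le\nu(\pi)W/8$ for all $\pi$.

*Proof.* First, $Z_{abc}=0$ whenever two of its three blocks are quiet. To see this, fix $i,j$ and the variable taken from the remaining block. The two quiet pairs lie in different gaps, and the fixed variable is outside at least one of these gaps. Interchanging the members of the pair in that gap preserves the relative order of each triple and reverses its sign. So the terms cancel.

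Thus, for a fixed $\pi$ with $\nu=\nu(\pi)$, at most $\nu^2N$ of the $Z_{abc}$ are nonzero. Each has absolute value at most $4\ell^2$. If $\nu=0$, then $Z=0$. Otherwise, for independent uniform signs, Hoeffding's inequality gives
$$\Pr[Z(\pi)>\nu W/8]\le\exp\!\Big(-\frac{W^2}{2048N\ell^4}\Big).$$

Both $Z$ and $\nu$ depend only on the order of the $n_0=7+(4\ell+2)N$ anchors and block variables. Let $W$ be the least positive multiple of 3 with $W^2>2048N\ell^4n_0\lceil\log n_0\rceil$. A union bound over the $n_0!$ orders completes the proof. ∎

### Control constraints

We impose the following weighted conditions.

**(A)** For $1\le i\le5$, the anchor $z_i$ is between $z_{i-1}$ and $z_{i+1}$. Each of these conditions has weight $(N+3)W$.

For block $a$ of type $r$, we add the following conditions, each of weight $W$.

**(B)** Each variable of the block is between $z_{r-1}$ and $z_{r+3}$, and is not between $z_r$ and $z_{r+2}$. These are two conditions per variable. When (A) holds, they confine the variable to its allowed gaps.

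**(C)** The anchor $o$ is not between $\sigma_{r,a-1}$ and $\sigma_{r,a}$.

**(D)** If $\sigma_{r,a-1}$ and $\sigma_{r,a}$ are on the same side of $o$, then the two members of each pair of the block are on the same side of $o$.

A "between" condition is one constraint, and a "not between" condition is the other two constraints on the same triple. In both cases the *full value* is 1, and a violation loses exactly 1. Condition (D) is implemented by $O(\ell)$ constraints using Lemma 4 with $e=z_6$. Its full value is the number of these constraints, and this is attainable exactly when (D) holds.

Repeat each gadget as often as its weight, obtaining a multiset $\mathcal C$. Then $|\mathcal C|=O(N\ell W)$, and $3$ divides $|\mathcal C|$. Let $\Omega\le|\mathcal C|$ be the sum of all full values, counted with weights. Write $\Omega-\mathrm{loss}(\pi)$ for the number of members of $\mathcal C$ satisfied by $\pi$.

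BATLB requires a set of constraints. We therefore replace each member $B(y;x,z)$ of $\mathcal C$ by $B(q;x,y)$ and $B(y;q,z)$, with its own fresh variable $q$. One of the two can always be satisfied by placing $q$ suitably. Both can be satisfied exactly when $B(y;x,z)$ holds.

Together with $\mathcal M$, this gives a set of $m=|\mathcal M|+2|\mathcal C|$ distinct constraints with
$$\max\mathrm{val}-\frac m3=\frac{|\mathcal C|}3+\Omega+\max_\pi\big(Z(\pi)-\mathrm{loss}(\pi)\big).$$
Set $k=|\mathcal C|/3+\Omega-3W+4s$, a positive integer. The new instance is a yes-instance if and only if some $\pi$ satisfies
$$Z(\pi)-\mathrm{loss}(\pi)\ge4s-3W. \tag{9}$$

### Correctness

**Suppose that $F^{abc}$ is a yes-instance,** and let the signs be arbitrary. Put the anchors in increasing order. Let the three selector sequences cross $o$ only at the indices $a$, $b$ and $c$ respectively, and make all other blocks quiet.

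Place the three selected blocks in allowed gaps so that $x_a^\top F^{abc}y_b\ge2s$ and $t_c=\eta_{abc}$. Exactly three conditions fail, all of type (C). With the auxiliary variables placed optimally, $\mathrm{loss}=3W$. By (8), $Z\ge4s$. So (9) holds.

**Suppose that all inputs are no-instances.** Choose the signs from Lemma 13, and consider any $\pi$. If a condition (A) fails, then
$$Z-\mathrm{loss}\le3NW/8-(N+3)W<-3W.$$

Otherwise the anchors are monotone, and by reversing $\pi$ we may assume they are increasing. Let $\lambda$ be the number of failing conditions of types (B), (C) and (D). Each selector sequence crosses $o$, so $\lambda\ge3$. A block whose conditions all hold is quiet, so $\nu\le\lambda$.

- If $\lambda\ge4$, then $Z-\mathrm{loss}\le\lambda W/8-\lambda W<-3W$.
- If $\lambda=3$, the failures are exactly one condition (C) of each type, say at $a,b,c$. All block variables lie in allowed gaps, and all other blocks are quiet. By (8), $Z=2\eta_{abc}t_c\,x_a^\top F^{abc}y_b<4s$. Also $\mathrm{loss}\ge3W$.

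In every case (9) fails.

### Size

Suppose BATLB has a compression to $O(k^{3/2-\varepsilon})$ bits, where we may assume $\varepsilon<1$. Take $N=s^d$ for a fixed integer $d>3/\varepsilon$. Then $k=O(N\ell W)=O(N^2s^4)$. The compressed instance has length
$$O(N^{3-2\varepsilon}s^6)<N^3$$
for large $s$. By Lemma 12 with $t=N^3$, Max Cut is in $\mathsf{coNP/poly}$. Since Max Cut is NP-complete, Theorem 3 follows. ∎
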